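# Localization of fermionic determinants in the Anderson model, uniformly in the particle number and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Anderson model on $\mathbb Z^d$ in the localized regime, we prove that fermionic determinants decay exponentially in expectation, with constants independent of the number of particles. The decay is in a cluster distance that dominates the symmetrized maximal distance of Sims and Warzel, so the bound is also new for $d=1$. We then show that the multipoint dynamical localization condition of Bravyi and König fails for the Anderson model at every disorder strength. On a chain of length $N$, the correct exponent is $\sqrt N$, up to a logarithm, rather than $N$.

## 1. Introduction and results

Let $|x|$ be the sup norm on $\mathbb Z^d$. For $X,Y\subset\mathbb Z^d$ with $|X|=|Y|=n$ and an operator $U$, write $U_{XY}=(U(x,y))_{x\in X,y\in Y}$. The determinants $\det U_{XY}$ are the transition amplitudes and correlation functions of quasi-free fermions. With $\pi$ ranging over bijections $X\to Y$, put
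$$D(X,Y)=\min_\pi\max_{x\in X}|x-\pi x|,\qquad D_1(X,Y)=\min_\pi\sum_{x\in X}|x-\pi x|.$$

### Previous results

Suppose that a family of random contractions $U_\tau$ satisfies
$$\mathbb E\sup_\tau|U_\tau(x,y)|\le C_0e^{-\mu|x-y|}.\tag{1}$$

Sims and Warzel [SW, Theorem 1.2] proved for $d=1$ that
$$\mathbb E\sup_\tau|\det (U_\tau)_{XY}|\le Ce^{-\mu D(X,Y)/4},$$
with $C$ independent of $n$. Their original statement gives each row and column its own time, but the proof needs common times; see [ABP, §2.1].

They asked whether the theorem extends to $d\ge2$. They also asked whether one-particle localization on $\{1,\dots,N\}$ implies the condition of Bravyi and König [BK]:
$$\sup_t\mathbb E|\det(e^{-itH})_{XY}|\le C^ne^{-cN}\quad\text{whenever }D_1(X,Y)\ge N/8 .\tag{2}$$

The best subsequent results I know are the following.

* Aza, Bru and de Siqueira Pedra [ABP] obtained bounds uniform in $n$ for all $d$, but only in the weaker Hausdorff distance.
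* Han and Yang [HY, Theorem 1.1] reached $D$ in all dimensions. Under (1), their argument bounds the expected determinant by $C_0\sum e^{-\mu|x-y|}$, summed over a set of pairs $x\in X$, $y\in Y$ with $|x-y|\ge D$. For $d\ge2$ this can grow linearly in $n$. (Their arXiv version states an $\ell^2$ sum, which also grows with $n$. That form needs second moments, as Proposition 4(b) shows.)
* Han and Yang also proved a bound $C^ne^{-cD_1}$ when the entries decay deterministically. This gives (2) for operators with uniformly localized eigenfunctions, a class that excludes the Anderson model.

### Setting

A *box* is a product of integer intervals, possibly infinite. On $\ell^2(\Lambda)$, for a box $\Lambda$, let
$$(H_\Lambda\psi)(x)=\sum_{y\in\Lambda:\ \|y-x\|_1=1}\psi(y)+V(x)\psi(x).$$
The $V(x)$ are i.i.d. with a bounded, compactly supported density. The eigenfunction correlator of a Borel set $I$ is
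$$Q_\Lambda(x,y;I)=\sup_{|f|\le 1_I}|f(H_\Lambda)(x,y)|,$$
where $f$ ranges over complex Borel functions. Let $I_\gamma=\{E:\operatorname{dist}(E,I)<\gamma\}$. We use the standard localization hypothesis:

**(L)** There are $C_0,\mu>0$ and $\gamma\in(0,1]$ such that $\mathbb E\,Q_B(x,y;I_\gamma)\le C_0e^{-\mu|x-y|}$ for all finite boxes $B$ and all $x,y\in B$.

This holds with $I=\mathbb R$ for $d=1$ at any disorder, and for every $d$ at large disorder [KS, AM, AW].

### New results

Call the points of $X\triangle Y$ *defects*. A set $K$ of defects is *neutral* if $|K\cap X|=|K\cap Y|$. Define the *cluster distance*
$$D_*(X,Y)=\min\Big\{\sum_i\operatorname{diam}K_i:\ (K_i)\text{ partitions }X\triangle Y\text{ into neutral sets}\Big\}.$$
We show in §2 that $D\le D_*\le D_1$. The first gap can be large: for $X=\{0,\dots,n-1\}$ and $Y=\{1,\dots,n\}$, we have $D=1$ and $D_*=n$.

**Theorem 1.** Let $d\ge1$ and assume (L). There is $c>0$ such that for every box $\Lambda$, including $\mathbb Z^d$, and all finite $X,Y\subset\Lambda$ with $|X|=|Y|$,
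$$\mathbb E\sup_{|f|\le1_I}\big|\det f(H_\Lambda)_{XY}\big|\ \le\ e^{-cD_*(X,Y)}\ \le\ e^{-cD(X,Y)} .$$

For $I=\mathbb R$, the supremum covers all times, thermal states and eigenstates simultaneously.

**Theorem 2.** For every $d$ and every potential distribution as above, there are $K,C,c>0$ with the following property. Let $\ell$ be a large integer and let $\Lambda$ contain a cube of radius $K\ell$. Then there are $X,Y\subset\Lambda$ of size $n=(2\ell+1)^d$ such that
$$D_1(X,Y)\ge c\,n^{1+1/d},\qquad \mathbb E|\det(e^{-i\ell H_\Lambda})_{XY}|\ge e^{-Cn\log n}.$$
In particular, (2) fails at every disorder strength. For $\Lambda=\{1,\dots,N\}$ and large $N$,
$$e^{-C\sqrt N\log N}\le\max_{D_1(X,Y)\ge N/8}\ \sup_t\mathbb E|\det(e^{-itH_\Lambda})_{XY}|\le e^{-c\sqrt N}.\tag{3}$$

Theorem 1 also bounds equal-time Pfaffians. Let $a_x^+=c_x^*+c_x$ and $a_x^-=i(c_x^*-c_x)$ be the Majorana operators. For $0\le\varrho\le1$, let $\omega_\varrho$ be the gauge-invariant quasi-free state with one-particle density $\varrho(H_\Lambda)$.

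**Corollary 3.**

(a) If (L) holds with $I=\mathbb R$, then for $|X|=|Y|$,
$$\mathbb E\sup_\varrho\Big|\omega_\varrho\Big(\prod_{x\in X}a_x^+\prod_{y\in Y}a_y^-\Big)\Big|\le e^{-cD_*(X,Y)}.$$

(b) Consider the isotropic XY chain with constant coupling and an i.i.d. field distributed as above. Let $O$ be a product of Pauli matrices on distinct sites, with $\sigma^1$ or $\sigma^2$ exactly at $\xi_1<\dots<\xi_{2p}$. With the supremum over eigenstates and thermal states, and uniformly in $p$ and the chain length,
$$\mathbb E\sup|\langle O\rangle|\le\exp\Big(-c\sum_{j=1}^p(\xi_{2j}-\xi_{2j-1})\Big).$$

The last result describes what (1) alone implies. Part (a) recovers the many-time statement of [SW] for the physical kernels, with rate $\mu$ in place of $\mu/4$. Part (b) shows that for $d\ge2$, uniformity in $n$ needs more than a two-point bound.

**Proposition 4.**

(a) Let $H$ be any random self-adjoint operator and $\varrho$ any random contraction such that $U_{s,t}=e^{-isH}\varrho\, e^{itH}$ satisfies (1). Then
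$$\mathbb E\sup_{(s_x),(t_y)}\big|\det\big(U_{s_x,t_y}(x,y)\big)_{x\in X,y\in Y}\big|\le\begin{cases}C_0(1-e^{-\mu})^{-2}e^{-\mu D},&d=1,\\ Cn(1+D)^{d-1}e^{-\mu D},&d\ge2.\end{cases}$$

(b) Let $d\ge2$ and $\mu>0$. For every integer $r\ge1$ and odd $n$, there are a random real symmetric $H$ and sets $X,Y$ of size $n$ with $D(X,Y)=r$ such that
$$\mathbb E\sup_{|f|\le1}|f(H)(x,y)|\le e^\mu e^{-\mu|x-y|},\qquad \mathbb E|\det(e^{-i\pi H/2})_{XY}|=\min\{1,\tfrac{n+1}2e^{-\mu r}\}.$$

The constant $c$ in Theorem 1 is not optimized. For $d=1$, the configurations of Theorem 2 show that the exponent $D_*$ is sharp up to a logarithm. I do not claim that it is sharp for $d\ge2$.

**Outline.** Put $\Theta=-\log|\det f(H_\Lambda)_{XY}|$. A deterministic inequality (§3) bounds the displacement between $X$ and $Y$ by a current plus $C\Theta$, with no dependence on $n$. Since $f(H_\Lambda)$ is a symmetric matrix, only defects contribute to the current. Each defect outside certain rare regions adds a fixed amount to $\Theta$ (§4). A Peierls argument controls the rare regions (§5).

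## 2. Preliminaries

**Distances.** Matching within neutral sets and fixing $X\cap Y$ gives $D\le D_*$. By the triangle inequality, some bijection optimal for $D_1$ fixes $X\cap Y$. Its remaining pairs form a neutral partition, so $D_*\le D_1$.

For $d=1$ we have
$$D_*=\#\{u\in\mathbb Z:\ |X\cap(-\infty,u]|\ne|Y\cap(-\infty,u]|\},\qquad D_1\le D_*^2.\tag{4}$$
Indeed, each bond $(u,u+1)$ counted here is straddled by a member of any neutral partition. Conversely, the maximal runs of such bonds define a neutral partition. For the inequality, a neutral set of diameter $\delta$ splits into at most $\delta$ pairs, each of length at most $\delta$.

**Notation.** Let $M=2d+\operatorname{ess\,sup}|V(0)|$, so that $\|H_\Lambda\|\le M$. In proving Theorem 1 we may assume $\emptyset\ne I\subset[-M,M]$ and $X\ne Y$. Write
$$H=H_\Lambda,\qquad Q(x,y)=Q_\Lambda(x,y;I)\le1,\qquad T=X\triangle Y,\qquad w=1_X-1_Y.$$
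Let $B(x,L)=\{y\in\mathbb Z^d:|y-x|\le L\}$. Constants never depend on $\Lambda,X,Y$ or $f$. The suprema over $f$ are measurable, because by Lusin's theorem they can be taken over a fixed countable family.

**Eigenvalue estimates.** We use the Wegner and Minami estimates [We, Mi, AW]. For a finite box $B$ and an interval $J$,
$$\mathbb P(\operatorname{tr}1_J(H_B)\ge1)\le C|J||B|,\qquad \mathbb P(\operatorname{tr}1_J(H_B)\ge2)\le C|J|^2|B|^2.\tag{5}$$

## 3. A transport inequality for determinants

The conjugation below is that of Combes and Thomas [CT]. The current $\mathcal J$ is a weighted version of Kitaev's flow of a unitary matrix [Ki].

**Lemma 5.** Let $A$ be an invertible $X\times Y$ matrix with $\|A\|\le1$, and let $\Theta=-\log|\det A|$. For $g:X\cup Y\to\mathbb R$, put $A_t(x,y)=e^{t(g(x)-g(y))}A(x,y)$. If $\|\dot A_t\|\le1/4$ for $0\le t\le1$, then
$$\sum_{x\in X}g(x)-\sum_{y\in Y}g(y)\le\mathcal J+7\Theta,\qquad \mathcal J:=\sum_{x\in X,\,y\in Y}(g(x)-g(y))|A(x,y)|^2 .$$

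*Proof.* Choose a smooth $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=0$, $0\le\varphi'\le5$, and $\varphi=1$ on $[1/4,\infty)$. Set
$$h(s)=\int_1^s\varphi(u)\frac{du}u,\qquad F(t)=\tfrac12\operatorname{tr}h(A_t^*A_t).$$
We have $h\le0$ on $(0,1]$ and $h(s)\ge\log s$ everywhere. Hence
$$F(0)\le0,\qquad F(1)\ge\log|\det A_1|=-\Theta+\sum_Xg-\sum_Yg.\tag{6}$$
Let $g_X,g_Y$ be the diagonal matrices given by $g$. Since $\dot A_t=g_XA_t-A_tg_Y$,
$$F'(t)=\operatorname{tr}\big(h'(A_t^*A_t)A_t^*\dot A_t\big)=\operatorname{tr}\big(g_X\varphi(A_tA_t^*)\big)-\operatorname{tr}\big(g_Y\varphi(A_t^*A_t)\big).\tag{7}$$

*First derivative.* We have $\mathcal J=\operatorname{tr}(A^*\dot A_0)$, and $|h'(s)-1|\le6(1-s)$ on $(0,1]$. The inequality $1-s\le-\log s$ gives
$$\operatorname{tr}(1-A^*A)\le2\Theta.\tag{8}$$
Thus $F'(0)\le\mathcal J+\frac14\cdot6\cdot2\Theta=\mathcal J+3\Theta$.

*Second derivative.* Fix $t$ and take a singular value decomposition $A_tv_i=s_iu_i$. Put
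$$a_{ij}=\langle u_i,g_Xu_j\rangle,\qquad b_{ij}=\langle v_i,g_Yv_j\rangle,\qquad e_{ij}=\langle u_i,\dot A_tv_j\rangle=s_ja_{ij}-s_ib_{ij}.$$
In the bases $(u_i)$ and $(v_i)$ respectively, the derivatives of $A_tA_t^*$ and $A_t^*A_t$ have entries
$$(s_i^2+s_j^2)a_{ij}-2s_is_jb_{ij},\qquad 2s_is_ja_{ij}-(s_i^2+s_j^2)b_{ij}.$$
Let $\varphi_{ij}\in[0,5]$ be the divided difference of $\varphi$ at $s_i^2,s_j^2$. Differentiating a matrix function multiplies these entries by $\varphi_{ij}$ [Bh, Theorem V.3.3]. Therefore (7) gives
$$F''(t)=\sum_{i,j}\varphi_{ij}\Big[(s_i^2+s_j^2)(|a_{ij}|^2+|b_{ij}|^2)-4s_is_j\operatorname{Re}(\overline{a_{ij}}b_{ij})\Big]=2\sum_{i,j}\varphi_{ij}|e_{ij}|^2,$$
because the bracket equals $|e_{ij}|^2+|e_{ji}|^2$.

Let $m$ be the number of singular values of $A$ below $3/4$. Then $e^{-\Theta}\le(3/4)^m$, so $m\le4\Theta$. Since $\|A_t-A\|\le1/4$, at most $m$ of the $s_i$ lie below $1/2$.

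If $s_i,s_j\ge1/2$, then $\varphi_{ij}=0$. So only $m$ rows and $m$ columns of $(e_{ij})$ contribute, and each has squared norm at most $1/16$. It follows that
$$F''(t)\le2\cdot5\cdot\frac{2m}{16}\le5\Theta.$$
Taylor's formula gives $F(1)\le\mathcal J+3\Theta+\frac52\Theta$. Combine this with (6). ∎

## 4. Local estimates

### Long jumps require a rare local event

The next lemma uses the two-box argument of multiscale analysis [vDK].

**Lemma 6.** There are $a,r_0>0$ with the following property. For $x,y\in\Lambda$ with $r=|x-y|\ge r_0$, there is an event $\mathcal E_{xy}$, depending only on $V|_{B(x,2r)}$, such that
$$\mathbb P(\mathcal E_{xy})\le e^{-ar},\qquad Q(x,y)\le e^{-ar}\ \text{ outside }\mathcal E_{xy}.$$

*Proof.* Let $\ell=\lfloor r/3\rfloor$ and $\nu=\min\{\mu/2,\gamma^2/(12M^2)\}$. The boxes $B_z=B(z,\ell)\cap\Lambda$, for $z\in\{x,y\}$, are disjoint. Let $\mathcal E_{xy}$ be the event that one of the following holds:

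* $Q_{B_z}(z,u;I_\gamma)>e^{-\nu\ell}$ for some $z\in\{x,y\}$ and $u\in B_z$ with $|u-z|=\ell$;
* $\operatorname{dist}(\sigma(H_{B_x}),\sigma(H_{B_y}))<2e^{-\nu\ell/2}$.

By (L), Markov's inequality, independence and Wegner's estimate, $\mathbb P(\mathcal E_{xy})\le C\ell^{2d}e^{-\nu\ell/2}$. Outside this event, $I=I^x\cup I^y$, where
$$I^z=\{E\in I:\operatorname{dist}(E,\sigma(H_{B_z}))\ge e^{-\nu\ell/2}\}.$$

Fix $E\in I^x$. Put $G_E=(H_{B_x}-E)^{-1}$ and
$$p(s)=\Big(1-\frac{(s-E)^2}{4M^2}\Big)^{\lfloor\ell/2\rfloor}.$$
On $[-M,M]$ we have $0\le p\le1$, and $p\le e^{-\nu\ell}$ off $I_\gamma$. The function $(1-p(s))/(s-E)$ is a polynomial of degree less than $\ell$. Hence, for $|u-x|=\ell$,
$$|G_E(x,u)|=|(p(H_{B_x})G_E)(x,u)|\le e^{\nu\ell/2}\big(Q_{B_x}(x,u;I_\gamma)+e^{-\nu\ell}\big)\le2e^{-\nu\ell/2}.$$

The measures $m_u(dE)=\langle\delta_u,1_{dE}(H)\delta_y\rangle$ have total variation at most one. They satisfy $\sum_vH(u,v)m_v(dE)=E\,m_u(dE)$. Solving these equations for $u\in B_x$ gives, on $I^x$,
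$$m_x(dE)=-\sum_{u\in B_x,\ v\in\Lambda\setminus B_x}G_E(x,u)H(u,v)\,m_v(dE).$$
Only points $u$ with $|u-x|=\ell$ contribute, so
$$Q_\Lambda(x,y;I^x)=|m_x|(I^x)\le C\ell^{d}e^{-\nu\ell/2}.$$
Exchanging $x$ and $y$ gives the same bound on $I^y$. Take $a=\nu/7$ and $r_0$ large. ∎

### A local eigenfunction detects each defect

**Lemma 7.** Let $B$ be a finite box, $z\in B\cap T$, and $0<\eta\le1/(20M)$. With probability at least $1-C|B|^2\sqrt\eta$, both of the following hold:

1. The eigenvalues of $H_B$ are simple and at least $\eta$ apart.
2. Some normalized eigenvector $\phi$ of $H_B$ satisfies $|\phi(z)|\ge\eta^2$ and $|\langle\phi,w\phi\rangle|\ge\eta$.

*Proof.* Apply Minami's estimate to $O(1/\eta)$ overlapping intervals of length $2\eta$. This shows that property 1 fails with probability at most $C|B|^2\eta$.

Let $\mathcal G$ be the set of potentials for which property 1 holds and property 2 fails. Obtain $V'$ from $V$ by resampling $V(z)$ independently. Conditioning on the other sites and applying Jensen's inequality gives
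$$\mathbb P(V\in\mathcal G)^2\le\mathbb P(V,V'\in\mathcal G).$$

Suppose that $V,V'\in\mathcal G$. Let $(E_i,\phi_i)$ and $(E_j',\phi_j')$ be the eigenpairs of the two operators $H_B,H_B'$. Call $i,j$ *partners* if
$$|E_i-E_j'|\le2M\eta^2,\qquad 1-|\langle\phi_i,\phi_j'\rangle|^2\le(4M\eta)^2 .$$
By Bessel's inequality, each index has at most one partner.

If $|\phi_i(z)|<\eta^2$, then $\|(H_B'-E_i)\phi_i\|\le2M\eta^2$. All eigenvalues of $H_B'$ except the one nearest to $E_i$ are at distance at least $\eta/2$ from $E_i$. Expanding $\phi_i$ in the basis $(\phi_j')$ shows that the nearest one is a partner of $i$. The same holds with the operators exchanged.

Since property 2 fails, every eigenvector $\phi$ without a partner therefore has $|\langle\phi,w\phi\rangle|<\eta$. For partners, the two rank-one projections differ by at most $8M\eta$ in trace norm, so
$$|E_i\langle\phi_i,w\phi_i\rangle-E_j'\langle\phi_j',w\phi_j'\rangle|\le10M^2\eta .$$
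Summing over all indices and using $|w(z)|=1$, we obtain
$$|V(z)-V'(z)|=|\operatorname{tr}(wH_B)-\operatorname{tr}(wH_B')|\le12M^2|B|\eta .$$
This has probability at most $C|B|\eta$, because the density is bounded. Hence $\mathbb P(V\in\mathcal G)\le C\sqrt{|B|\eta}$. ∎

### Bad balls

Fix
$$\varepsilon=\tfrac15\min\Big\{\frac\mu4,\frac a4,\frac{\gamma^2}{8M^2}\Big\},\qquad\kappa=\frac\varepsilon4,\qquad\lambda=\log(12\cdot9^d).$$
Then choose a large integer $R$ and set $\eta=e^{-\varepsilon R}$. The finitely many largeness requirements on $R$ below depend only on $d$, the potential distribution and the constants in (L). They include $R\ge2r_0$ and $\eta\le1/(20M)$.

For $x\in\Lambda$ and an integer $L\ge R$, call $B(x,L)$ *bad* if one of the following holds:

* $\mathcal E_{xy}$ occurs for some $y\in\Lambda$ with $2|x-y|=L$;
* $L=R$, $x\in T$, and for $B=B(x,R)\cap\Lambda$ either the conclusion of Lemma 7 fails at $x$, or
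$$\sum_{u\in B,\ |u-x|>R/2}Q_B(x,u;I_\gamma)>\eta^5.$$

Badness depends only on $V|_{B(x,L)}$. The first alternative has probability at most $(L+1)^de^{-aL/2}$. By Lemma 7 and (L), the second has probability at most $CR^{2d}e^{-\varepsilon R/2}$. Thus, for large $R$,
$$\mathbb P(B(x,L)\text{ is bad})\le e^{-\kappa L}.\tag{9}$$
By Lemma 6,
$$r=|x-y|\ge R/2\ \text{ and }\ B(x,2r)\text{ not bad}\quad\Longrightarrow\quad Q(x,y)\le e^{-ar}.\tag{10}$$

Call a defect *free* if it lies in no bad ball. Let $k$ be the number of free defects.

**Lemma 8.** Let $U=f(H)$ with $|f|\le1_I$, and let $\Theta=-\log|\det U_{XY}|$. Then $k\le C_1\Theta$, where $C_1=32(4R+1)^d\eta^{-4}$.

*Proof.* Put $A=1_XU1_Y$, and define the nonnegative operators
$$\Gamma_X=1_X-AA^*,\qquad\Gamma_Y=1_Y-A^*A.$$
By (8), $\operatorname{tr}(\Gamma_X+\Gamma_Y)\le4\Theta$.

For each free defect $z$, we will find a unit vector $\chi$ supported in $B=B(z,R)\cap\Lambda$ with
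$$\langle\chi,(\Gamma_X+\Gamma_Y)\chi\rangle\ge\eta^4/8.\tag{11}$$
This suffices: at least $k/(4R+1)^d$ free defects can be chosen with disjoint balls, and their vectors are orthonormal.

Let $\phi$ be the eigenvector of $H_B$ from Lemma 7, extended by zero, and let $E$ be its eigenvalue.

*Case 1: $E\in I_\gamma$.* We first show that $\phi$ is almost an eigenvector of $U$. We have $|\phi(z)\phi(u)|\le Q_B(z,u;I_\gamma)$, so the part of $\phi$ outside $B(z,R/2)$ has norm at most $\eta^3$. Hence $\|(H-E)\phi\|\le M\eta^3$. The vector $\psi=U\phi$ satisfies the same bound, since $U$ is a contraction commuting with $H$.

If $|x-z|\le R/2$ and $y\in\Lambda\setminus B$, then $B(x,2|x-y|)$ contains $z$ and so is not bad. By (10),
$$\|1_{\Lambda\setminus B}\psi\|\le\eta^3+CR^{2d}e^{-aR/2}\le2\eta^3 .$$
It follows that $\|(H_B-E)1_B\psi\|\le3M\eta^3$. With $\zeta=\langle\phi,\psi\rangle$, the eigenvalue separation gives
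$$\|(U-\zeta)\phi\|\le3M\eta^2+2\eta^3\le\eta/4 .$$
Since $U$ is normal, also $\|(U^*-\bar\zeta)\phi\|\le\eta/4$.

Now $\Gamma_Y=1_YZ1_Y$, where $Z=1-U^*1_XU$ satisfies $0\le Z\le1$. By Cauchy–Schwarz,
$$|\langle\phi,1_Y\phi\rangle-\langle U\phi,A\phi\rangle|=|\langle\phi,Z1_Y\phi\rangle|\le\langle\phi,\Gamma_Y\phi\rangle^{1/2}.$$
In the same way,
$$|\langle\phi,1_X\phi\rangle-\langle U^*\phi,A^*\phi\rangle|\le\langle\phi,\Gamma_X\phi\rangle^{1/2}.$$
The numbers $\langle U\phi,A\phi\rangle$ and $\langle U^*\phi,A^*\phi\rangle$ are within $\eta/4$ of $\bar\zeta\langle\phi,A\phi\rangle$ and its complex conjugate, respectively. Taking real parts gives
$$\eta\le|\langle\phi,w\phi\rangle|\le\langle\phi,\Gamma_X\phi\rangle^{1/2}+\langle\phi,\Gamma_Y\phi\rangle^{1/2}+\eta/2 .$$
So (11) holds with $\chi=\phi$.

*Case 2: $E\notin I_\gamma$.* For $s\in[-M,M]$, let $\xi_s$ be the average of $R$ independent $\{\pm M\}$-valued variables of mean $s$. Put
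$$p(s)=\Pr(\operatorname{dist}(\xi_s,I)\ge\gamma/2).$$
This is a Bernstein polynomial of degree at most $R$, with values in $[0,1]$ on $[-M,M]$. Hoeffding's inequality gives
$$\Pr(|\xi_s-s|\ge\gamma/2)\le2e^{-\gamma^2R/(8M^2)}\le2\eta^5.$$
Hence $p\le2\eta^5$ on $I$, and $p(E)\ge1/2$. Because $\deg p\le R$,
$$p(H)(z,z)=p(H_B)(z,z)\ge\eta^4/2 .$$
Thus $\|1_{I^c}(H)\delta_z\|^2\ge\eta^4/4$, and so
$$\|U\delta_z\|^2=\|U^*\delta_z\|^2\le1-\eta^4/4.$$
Since $z\in X\cup Y$, (11) holds with $\chi=\delta_z$. ∎

## 5. Proof of Theorem 1

Fix the potential and a function $|f|\le1_I$. Let $U=f(H)$, and suppose that $\Theta=-\log|\det U_{XY}|$ is finite.

### Step 1. Transport in a random metric

Allow two kinds of moves on $\mathbb Z^d$:

* a move of length one, at cost one;
* a move between any two points of $B(x,4L)$, where $B(x,L)$ is bad, at cost zero.

Let $d_V(u,v)$ be the least cost of a finite sequence of moves from $u$ to $v$. This is an integer-valued pseudometric with $d_V(u,v)\le|u-v|$. Define
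$$W=\min_\pi\sum_{x\in X\setminus Y}d_V(x,\pi x),$$
where $\pi$ ranges over bijections $X\setminus Y\to Y\setminus X$. By Birkhoff's theorem and Kantorovich–Rubinstein duality [Vi], there is $g:\mathbb Z^d\to\mathbb R$ with
$$|g(u)-g(v)|\le d_V(u,v),\qquad\sum_Xg-\sum_Yg=W.$$

If $g(x)\ne g(y)$, no bad ball contains both points. By (10), either $|x-y|<R/2$ or $Q(x,y)\le e^{-a|x-y|}$. In both cases $Q(x,y)\le e^{aR/2}e^{-a|x-y|}$. Set
$$S=e^{aR/2}\sum_{u\in\mathbb Z^d}|u|e^{-a|u|/2},\qquad\theta=\min\{a/2,\,1/(4S)\}.$$
We apply Lemma 5 to $A=U_{XY}$ and the function $\theta g$. Every absolute row or column sum of $\dot A_t$ is at most $\theta S\le1/4$, so Schur's test verifies the hypothesis.

Since $H$ is real and symmetric, $U(x,y)=U(y,x)$. The terms of the current with both points in $X\cap Y$ therefore cancel in pairs. Using $|U(x,y)|^2\le Q(x,y)$ for the other terms, we get
$$W\le\sum_{z\in T}j(z)+\frac{7\Theta}\theta,\qquad j(z):=\sum_{y\in\Lambda}|g(z)-g(y)|\,Q(z,y)\le S.\tag{12}$$

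If $B(x,L)$ is bad, then $g$ is constant on $B(x,4L)$. For large $R$, it follows that
$$\sum_{z\in T\cap B(x,3L)}j(z)\le(6L+1)^d\sum_{|u|>L}|u|e^{-a|u|}\le1.\tag{13}$$

### Step 2. Covering the defects

We use three kinds of *pieces*. Each has a core and a body.

| Piece | Core | Body |
|---|---|---|
| point piece at $u$ | $\{u\}$ | $B(u,1)$ |
| step piece at $u$ | $\emptyset$ | $B(u,1)$ |
| ball piece $(x,L)$, $L\ge R$ | $B(x,3L)$ | $B(x,6L)$ |

Point and step pieces are called *small*. A *chain* is a nonempty finite sequence of pieces in which consecutive bodies intersect.

Fix a deterministic ordering of $T$. An *admissible list* is a nonempty finite sequence of chains with the following property: for each chain, the body of its first piece contains the first defect not covered by the cores of the earlier chains.

For a list, let $s$ be the number of small pieces and $\rho$ the sum of the radii $L$ of its ball pieces. The list is *realized* if the balls $B(x,L)$ of its ball pieces are bad and pairwise disjoint.

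**Claim.** There is a realized admissible list with
$$D_*(X,Y)\le2s+12\rho,\qquad s\le C_2\Theta+\rho/R,\tag{14}$$
where $C_2=(1+S)C_1+7/\theta$.

*Proof.* Choose a bijection $\pi$ and sequences of moves attaining $W$. Collect the bad balls used in their zero-cost moves, together with one bad ball containing each non-free defect.

From this finite collection, select disjoint balls greedily in order of decreasing radius, as in Vitali's lemma. Each collected ball $B(x,L)$ meets a selected ball $B(x',L')$ with $L'\ge L$. Hence
$$B(x,L)\subset B(x',3L'),\qquad B(x,4L)\subset B(x',6L').$$

Let $\mathcal F$ consist of the ball pieces of the selected balls, a point piece at each free defect, and a step piece at the start of each unit-cost move. It has at most $k+W$ small pieces, and its cores cover $T$.

Join two pieces when their bodies intersect. Both endpoints of every chosen move lie in a common body. So $x$ and $\pi x$ lie in bodies of the same component, and the components of $\mathcal F$ partition $T$ into neutral sets.

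Choose a rooted spanning tree in each component, and build a list as follows. Take the first defect not yet covered by a listed core, and a piece of $\mathcal F$ whose core contains it. The next chain is the tree path from this piece to the root, stopped just before any piece already listed. Repeat until the listed cores cover $T$.

The resulting list is admissible and realized, and it repeats no piece. In each component, the listed pieces form a connected subtree whose bodies cover that component's defects. The diameter of this neutral set is at most the sum of the diameters of those bodies. This proves the first inequality in (14).

The list has at most $\rho/R$ ball pieces, and their cores cover all non-free defects. By (12) and (13),
$$W\le Sk+\rho/R+7\Theta/\theta.$$
Since $s\le k+W$, Lemma 8 gives the second inequality. ∎

### Step 3. Summing over lists

Define the random variable
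$$\Xi=\sum_{\text{realized admissible lists}}e^{-\lambda s+\kappa\rho/2},$$
which does not depend on $f$. By (9) and independence, a given list is realized with probability at most $e^{-\kappa\rho}$. Therefore
$$\mathbb E\,\Xi\le\sum_{\text{admissible lists}}e^{-\lambda s-\kappa\rho/2}.$$

Consider chains whose first body contains a prescribed point. If the kinds of the pieces and their body radii $r_1,\dots,r_q$ are fixed, the number of choices of centres is at most
$$(2r_1+1)^d\prod_{i<q}(2r_i+2r_{i+1}+1)^d\le\prod_{i\le q}(2r_i+1)^{2d}.$$
For large $R$,
$$2\cdot9^de^{-\lambda}+\sum_{L\ge R}(12L+1)^{2d}e^{-\kappa L/2}\le\tfrac13 .$$
So these chains have total weight at most $\sum_{q\ge1}3^{-q}=1/2$.

In an admissible list, the earlier chains determine the prescribed point for the next chain. Lists of $p$ chains thus have total weight at most $2^{-p}$. Consequently
$$\mathbb E\,\Xi\le1.$$

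### Step 4. Conclusion

Require also $R\ge4(\lambda+1)/\kappa$, and let $C_3=(\lambda+1)C_2\ge1$. Since $\kappa\le1$, the list in (14) satisfies
$$\frac\kappa{48}D_*\le s+\frac\kappa4\rho,\qquad(\lambda+1)s\le C_3\Theta+\frac\kappa4\rho .$$
Adding these gives $\frac\kappa{48}D_*-C_3\Theta\le-\lambda s+\frac\kappa2\rho$. Hence
$$|\det U_{XY}|^{C_3}\le e^{-\kappa D_*/48}\,\Xi .$$
This also holds when the determinant vanishes. Take the supremum over $f$, then the expectation, and apply Jensen's inequality. Theorem 1 follows with $c=\kappa/(48C_3)$. ∎

## 6. Proof of Theorem 2

We make the potential almost constant on a cube, so that all particles inside it move ballistically.

Let $K=\lceil eM\rceil+2$. After a translation, $\Omega=B(0,K\ell)\subset\Lambda$. Put $X=B(0,\ell)$ and $U=e^{-i\ell H}$, and note that $|\Omega|\le K^dn$.

By the pigeonhole principle, there is $v$ with $|v|\le M-2d$ and $\mathbb P(|V(0)-v|\le\ell^{-2})\ge c\ell^{-2}$. So the event
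$$\mathcal A=\{|V(x)-v|\le\ell^{-2}\text{ for all }x\in\Omega\}$$
has probability at least $e^{-Cn\log n}$.

*One-particle motion.* Let $H^0$ be the operator on $\mathbb Z^d$ with constant potential $v$, and extend $H$ by zero outside $\Lambda$. Let $H'$ be either operator. For $0\le t\le\ell$, $x\in X$ and $|y|\ge K\ell$, the exponential series gives
$$|e^{-itH'}(y,x)|\le\sum_{j\ge|x-y|}\frac{(Mt)^j}{j!}\le e^{eMt-|x-y|}\le e^{-|y|/K}.\tag{15}$$
On vectors supported in $\{|y|<K\ell\}$, the difference $H-H^0$ acts as $V-v$. On $\mathcal A$, Duhamel's formula and (15) therefore give
$$\|(U-e^{-i\ell H^0})\delta_x\|\le2/\ell\qquad(x\in X)$$
for large $\ell$.

Write $y_1$ for the first coordinate of $y$. The Fourier transform gives
$$\sum_yy_1^2\,|e^{-itH^0}(y,x)|^2=\frac1{2\pi}\int_0^{2\pi}(x_1+2t\sin q)^2\,dq=x_1^2+2t^2 .$$
Thus, on $\mathcal A$ and uniformly in $x\in X$,
$$\sum_{y\in\Omega}y_1^2|U(y,x)|^2=x_1^2+2\ell^2+O(\ell).\tag{16}$$

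*Many-particle motion.* Since $U$ is unitary and symmetric, the Cauchy–Binet formula shows that $P(Y)=|\det U_{XY}|^2$ is a probability distribution on the $n$-subsets of $\Lambda$. Its marginals are $P(y\in Y)=\sum_{x\in X}|U(y,x)|^2$. Define
$$G(Y)=\sum_{y\in Y\cap\Omega}y_1^2-\sum_{x\in X}x_1^2\ \le\ K^2n\ell^2 .$$
On $\mathcal A$, (16) shows that the $P$-mean of $G$ is at least $\frac32n\ell^2$. Hence $P(G\ge n\ell^2)\ge1/(2K^2)$. By (15), $P(Y\not\subset\Omega)\to0$ uniformly as $\ell\to\infty$. So the deterministic family
$$\mathcal Y=\{Y\subset\Omega:\ |Y|=n,\ G(Y)\ge n\ell^2\}$$
has $P(\mathcal Y)\ge1/(4K^2)$ on $\mathcal A$.

Since $|\mathcal Y|\le2^{|\Omega|}$, some deterministic $Y\in\mathcal Y$ satisfies
$$\mathbb E|\det U_{XY}|\ge\mathbb E|\det U_{XY}|^2\ge\frac{\mathbb P(\mathcal A)}{4K^2\,2^{|\Omega|}}\ge e^{-Cn\log n}.$$
For $x,y\in\Omega$ we have $y_1^2-x_1^2\le2K\ell|x-y|$. Therefore $D_1(X,Y)\ge n\ell/(2K)$, which proves the first assertion.

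*The chain.* For $d=1$, take $\ell=\lceil\sqrt{KN}\rceil$. For large $N$, a translate of $\Omega$ fits in $\{1,\dots,N\}$. We have $D_1\ge N$ and $n\asymp\sqrt N$. This proves the lower bound in (3). It also contradicts (2), whose right side is $e^{O(\sqrt N)-cN}$.

The upper bound in (3) follows from Theorem 1 and $D_*\ge\sqrt{D_1}$, which is (4). ∎

## 7. Remaining proofs

### Proof of Corollary 3

(a) The matrix $\varrho(H)$ is real and symmetric. Hence
$$\omega_\varrho(a_x^+a_y^+)=\omega_\varrho(a_x^-a_y^-)=\delta_{xy},\qquad\omega_\varrho(a_x^+a_y^-)=i\,(1-2\varrho(H))(x,y).$$
By Wick's rule, the correlation vanishes if $|X|\ne|Y|$. Otherwise its modulus is $|\det(1-2\varrho(H))_{XY}|$, and Theorem 1 applies.

(b) Under the Jordan–Wigner transformation [SW, §2.1], the states in question become states $\omega_\varrho$ of a one-dimensional Anderson model. Up to a phase, $O$ becomes a Majorana monomial with one factor at each $\xi_j$ and zero or two factors at every other site. Thus $X\triangle Y=\{\xi_1,\dots,\xi_{2p}\}$.

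We may assume $|X|=|Y|$. Every bond between $\xi_{2j-1}$ and $\xi_{2j}$ has an odd number of defects to its left. By (4), $D_*\ge\sum_j(\xi_{2j}-\xi_{2j-1})$. ∎

### Proof of Proposition 4

(a) We combine a block of the kind found in [HY, §4] with the row elimination used for Pfaffians in [SW, §3.2].

Let $A$ be the matrix in the statement. Its entries are inner products of vectors of norm at most one. By the Gram–Hadamard inequality, all its minors have modulus at most one.

By Hall's theorem, there are $X'\subset X$ and $Y'\subset Y$ with $|Y'|<|X'|$ and $\operatorname{dist}(X',Y\setminus Y')\ge D$. Choose coefficients $\alpha_x$ such that
$$\sum_{x\in X'}\alpha_xA(x,y)=0\quad(y\in Y'),\qquad\max_x|\alpha_x|=\alpha_{x_0}=1.$$
Replace row $x_0$ by this combination of rows and expand along it. This gives
$$|\det A|\le\sum_{x\in X',\ y\in Y\setminus Y'}|A(x,y)|.$$
By (1), the expected supremum is at most $C_0n\sum_{|u|\ge D}e^{-\mu|u|}$. This proves the bound for $d\ge2$.

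For $d=1$, list both sets in increasing order. By symmetry, assume $y_j-x_j=D$ for some $j$. Take $X'=\{x_1,\dots,x_j\}$ and $Y'=\{y_1,\dots,y_{j-1}\}$. The expected supremum is then at most $C_0\sum_{i,i'\ge0}e^{-\mu(D+i+i')}$, as required.

(b) Write $n=2m+1$. In a coordinate plane, take the two rows $\{0,\dots,2m\}\times\{0,r\}$. Let $X$ consist of the even sites of the lower row and the odd sites of the upper row. Let $Y$ consist of the remaining sites.

Choose $j\in\{0,\dots,m\}$ uniformly. Pair $(2j,0)$ with $(2j,r)$, and pair all other sites of the two rows with horizontal neighbours. Each pair joins $X$ to $Y$. Every bijection $X\to Y$ must cross between the rows, so $D=r$.

Let $\Pi$ be the permutation matrix that swaps each pair and fixes all other sites. Independently of $j$, put $H=\Pi$ with probability $p=\min\{1,(m+1)e^{-\mu r}\}$, and $H=0$ otherwise.

An off-diagonal entry of $f(H)$ vanishes unless $H=\Pi$ and its two sites are paired. For a given vertical pair, this has probability at most $p/(m+1)\le e^{-\mu r}$. Horizontal pairs have length one. This proves the two-point bound.

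Finally, $e^{-i\pi\Pi/2}=-i\Pi$. The determinant therefore has modulus one when $H=\Pi$, and it vanishes when $H=0$. Its expected modulus is $p$. ∎
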